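\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\lc}{lc}

\title[Tame isogenies of hyperbolic curves]{Tame isogenies of hyperbolic curves with many arbitrary punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, an isogeny class of hyperbolic curves has finitely many members of each Euler characteristic. We show that the situation over $\Fbar$, for $p$ odd, is very different. Take any curve and any sequence of distinct points on it. Once enough terms of the sequence have been deleted, the curve shares a tame finite \'etale cover with $\PP^1\setminus\{0,1,\infty\}$. Nothing is assumed about the moduli of the curve or the position of the points.
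\end{abstract}

\maketitle

\section{Introduction}

Two curves are \emph{isogenous} if some curve is finite \'etale over both. Between hyperbolic curves in characteristic zero this relation rarely holds. Mochizuki \cite[Theorem A]{Mochi} showed that an isogeny class has finitely many members of each Euler characteristic, and Javanpeykar \cite{Jav} bounded their Faltings heights over $\overline\QQ$. Both proofs go through complex uniformization and the theorems of Margulis and Takeuchi. This paper concerns the same relation over $k=\Fbar$.

Let $X$ be a curve over $k$ whose smooth compactification $\overline X$ has genus $g_X$. The points of $\overline X\setminus X$ are the \emph{cusps} of $X$. If there are $r$ of them, we put $e(X)=2-2g_X-r$, and we call $X$ hyperbolic if $e(X)<0$. Wild covers do not preserve hyperbolicity: every curve has an open subset which is finite \'etale over $\mathbb A^1$ (see \cite{Ked}). We therefore work with \emph{tame covers}, that is, connected finite \'etale covers whose ramification indices at the cusps are prime to $p$. Two curves are \emph{tamely isogenous} if they have a common tame cover. We write
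\[\TT=\PP^1_k\setminus\{0,1,\infty\}.\]

By the tame Belyi theorem of Sa\"idi \cite{Saidi} and Sugiyama--Yasuda \cite{SY}, every projective curve over $k$ has an open subset which is a tame cover of $\TT$. There the deleted points are dictated by the Belyi map, and only finitely many curves of each Euler characteristic arise. Our main result says that, if one asks for an isogeny instead of a cover, the deleted points can be arbitrary.

\begin{theorem}\label{thm:main}
Let $p$ be odd and let $X$ be a curve over $\Fbar$ with at least $400(g_X+1)$ cusps. There is an integer $e_0$ such that every non-empty open subset $Y\subset X$ with $|e(Y)|\geq e_0$ is tamely isogenous to $\TT$.
\end{theorem}

Since tame isogeny is an equivalence relation, we obtain the following.

\begin{cor}\label{cor:seq}
Let $p$ be odd and let $X$ and $X'$ be any two curves over $\Fbar$. Let $P_1,P_2,\ldots$ and $P'_1,P'_2,\ldots$ be any sequences of distinct points on $X$ and on $X'$. For all sufficiently large $r$ and $s$, the curves
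\[X\setminus\{P_1,\ldots,P_r\}\qquad\text{and}\qquad X'\setminus\{P'_1,\ldots,P'_s\}\]
are tamely isogenous. In particular, their tame fundamental groups have isomorphic open subgroups.
\end{cor}

In terms of moduli, fix any $k$-point of $\mathcal M_{g,n}$ with $n\geq400(g+1)$. For large $r$, all $k$-points of the fibre of $\mathcal M_{g,r}\to\mathcal M_{g,n}$ above it lie in a single tame isogeny class. This class depends neither on the chosen point nor on $g$. Thus the finiteness in Mochizuki's theorem fails in every genus, and it fails above every curve.

The theorem bears on the question whether any two hyperbolic curves over $k$, both affine or both projective, are tamely isogenous. For projective curves this question appears in \cite{Kri}. It strengthens a conjecture of Bogomolov and Tschinkel \cite{BT}, in which only one of the two maps has to be \'etale. They proved that \'etale covers of a hyperelliptic curve over $k$ dominate every curve, at least for $p>3$, and Buonerba \cite{Buo} recently proved the analogue over $\overline\QQ$. In those constructions the second map is ramified. We do not settle the question. Our $e_0$ depends on $X$ and not only on $g_X$, and we prove nothing about projective curves.

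A tame cover of $\TT$ carries a nowhere vanishing exact differential. Such differentials are closely related to Tango structures, and their existence is a restrictive condition; see \cite{Wak,Zap}. The main difficulty is to create one on a tame cover of $Y$ without choosing the cusps. We look for a function
\[u=x_1+yx_2,\qquad du=dx_1+y\,dx_2,\]
where $x_1,x_2$ are fixed functions on $X$ and $y$ is a $p$-th power on a cover. Asking that neither $u$ nor $du$ vanish is a Skolem problem for $y$. The theorems of Rumely \cite{Rum} and Moret-Bailly \cite{MB} solve Skolem problems on ramified covers, and Tamagawa \cite{Tam} solves them on \'etale covers which may be wild. We need a tame solution. We first use local potentials, in the manner of Rumely's capacity theory, to construct a rational function $G$ with prescribed absolute values. We then take $y=\eta^Q$, where
\[G(\eta^Q)^q=\epsilon(\eta^N-1)-b^q-\eta^Q\]
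and $q,Q$ are powers of $p$. This equation is tame at the many additional cusps because every element of $k^\times$ is a root of unity. Finally, we pass from $u$ to an isogeny with $\TT$ by means of Hayes's theory of rank one Drinfeld modules \cite{Hayes} and a trinomial of the kind introduced by Abhyankar \cite{Abh}.

\subsection{Conventions}
Throughout, $k=\Fbar$ with $p$ odd. Curves are smooth and connected over $k$. Let $K$ be the function field of a curve $X$. For $P\in\overline X$ we write $K_P$ for the completion, $\OO_P$ for its valuation ring and $\pi$ for a uniformizer. The valuation $v=v_P$ satisfies $v(\pi)=1$ and is extended to an algebraic closure $\overline K_P$. The maximal tame extension of $K_P$ is $K_P^{\mathrm t}$. We put $s^+=\max(s,0)$ and $v^-(x)=(-v(x))^+$. A non-constant function is \emph{tame} if all ramification indices of the induced map $\overline X\to\PP^1$ are prime to $p$.

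\section{Tame covers and units}\label{sec:prelim}

This section contains a local test for tameness and two ways of producing functions on tame covers.

Let $\rho\in\QQ$, and let $\Psi\in K_P(\xi)$ be non-zero and without poles on the circle $v(\xi)=\rho$. Write $\sum a_j\xi^j$ for its Laurent expansion on this circle. An index $j$ is \emph{dominant} if it minimizes $v(a_j)+j\rho$. By the theory of Newton polygons, $\Psi$ has no zero on the circle if and only if it has exactly one dominant index. That index is then the number of zeros minus the number of poles in the disc $v(\xi)>\rho$.

\begin{lemma}\label{lem:newton}
The zeros of $\Psi$ on the circle lie in $K_P^{\mathrm t}$ in each of the following cases.
\begin{enumerate}
\item There are exactly two dominant indices, and their difference is prime to $p$.
\item We have $\Psi=\Psi_1^p-\Psi_2$, where $\Psi_1,\Psi_2\in K_P(\xi)$ have no zeros or poles on the circle and the dominant index of $\Psi_2$ is prime to $p$.
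\end{enumerate}
\end{lemma}
\begin{proof}
In (1), let $i<j$ be the dominant indices and choose $\xi_1\in K_P^{\mathrm t}$ with $\xi_1^{j-i}=-a_i/a_j$. The series $\Psi(\xi_1z)/(a_i\xi_1^i)$ has integral coefficients and reduces to $z^i-z^j$. The non-zero roots of the reduction are simple, so Hensel's lemma applies. In (2), the dominant index of $\Psi_1^p$ is divisible by $p$. Hence either $\Psi$ has no zero on the circle or we are in case (1).
\end{proof}

\begin{lemma}\label{lem:principal}
Let $D$ be a divisor of degree zero on $\overline X$. For some $j\geq0$, the divisor $p^jD$ becomes principal on a connected finite \'etale cover of $\overline X$.
\end{lemma}
\begin{proof}
The group $\mathrm{Pic}^0(\overline X)(k)$ is torsion. For suitable $j$ the class of $p^jD$ has order prime to $p$, and the associated cyclic \'etale cover trivializes it.
\end{proof}

\begin{lemma}\label{lem:interp}
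Let $B\subset\overline X$ be finite and non-empty, let $O\in\overline X\setminus B$, and let $a_P\in k^\times$ be given for $P\in B$. There are a tame cover $Z$ of $\overline X\setminus(B\cup\{O\})$ and a unit $w\in\OO(Z)^\times$ which takes the value $a_P$ at every cusp above $P$, for all $P\in B$.
\end{lemma}
\begin{proof}
Choose a model over a finite field $\FF_q$ over which $O$, the points of $B$ and the $a_P$ are rational. Let $R$ be its ring of functions regular outside $O$, and let $H$ be the Hilbert class field of $R$, an everywhere unramified extension. We use the following facts from \cite{Hayes}; see also \cite[Chapter 7]{Goss}. There is a rank one Drinfeld $R$-module $\phi$ over $H$ such that, for every non-zero proper ideal $\mathfrak a\subset R$:
\begin{enumerate}
\item[(a)] $\phi[\mathfrak a]$ is a free $R/\mathfrak a$-module of rank one whose elements are integral over $R$, and the product of its non-zero elements generates the ideal extended from $\mathfrak a$;
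\item[(b)] $H(\phi[\mathfrak a])/H$ is Galois with group contained in $(R/\mathfrak a)^\times$, and it is unramified outside $\mathfrak a$ and $O$.
\end{enumerate}
Let $\mathfrak m$ be the product of the primes $\mathfrak p_P$ for $P\in B$. Put $\Lambda=\phi[\mathfrak m]=\bigoplus_P\FF_q\lambda_P$, where $\lambda_P$ generates $\phi[\mathfrak p_P]$. The order of $(R/\mathfrak m)^\times$ is prime to $p$, so $kH(\Lambda)$ defines a tame cover $Z$. By (a), the non-zero elements of $\Lambda$ are units on $Z$. Moreover, at a cusp above $P\in B$, the elements of $\Lambda$ which vanish are exactly those of $\FF_q\lambda_P$.

For a non-zero linear form $f\colon\Lambda\to\FF_q$, set
\[w_f=\sum_{f(\lambda)=1}\frac1\lambda=\frac{\prod_{0\neq\mu\in\ker f}\mu}{\prod_{f(\lambda)=1}\lambda}.\]
The second equality comes from the logarithmic derivative of the additive polynomial $\prod_{\mu\in\ker f}(z+\mu)$. It shows that $w_f$ is a unit on $Z$. If $f(\lambda_P)\neq0$, then exactly one term of the sum has a pole above $P$, and $\lambda_Pw_f$ takes the value $f(\lambda_P)$ there. Define $f$ and $f'$ by $f(\lambda_P)=a_P$ and $f'(\lambda_P)=1$. Then $w=w_f/w_{f'}$ is as required.
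\end{proof}

\section{Isogenies from \'etale units}\label{sec:criterion}

The next proposition reduces Theorem \ref{thm:main} to the construction of one function. The map $u$ in it is not assumed to be finite.

\begin{prop}\label{prop:criterion}
Let $X$ be a hyperbolic curve with a tame function $u\in\OO(X)^\times$ such that $du$ vanishes nowhere on $X$. Then $X$ is tamely isogenous to $\TT$.
\end{prop}
\begin{proof}
The hypothesis passes to tame covers, so we may replace $X$ by such a cover at any time. Let $S$ be the set of zeros and poles of $u$, and let $B$ be the set of remaining cusps. For $P\in B$ put $\tau_P=u/u(P)-1$ and $e_P=v_P(\tau_P)$. The $e_P$ are prime to $p$. Computing the degree of $du/u$ gives
\[\sum_{P\in B}e_P=2g_X-2+\#B+\#S=|e(X)|.\]
So $B$ is non-empty, and the sum is at least $\#S-1$. Hence there is an effective divisor $D'$ of degree $\sum e_P$ which is supported on $S$ and contains every zero of $u$.

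By Lemma \ref{lem:principal}, we may assume that $p^j(\sum e_PP-D')$ is the divisor of a function $\epsilon$. Let $\lambda_P\in k^\times$ be the value of $\epsilon/\tau_P^{p^j}$ at $P\in B$. Apply Lemma \ref{lem:interp} with $O$ a zero of $u$. After passing to a further cover, we have a function $w$ with
\[w(P)=(u(P)\lambda_P)^{-1}\qquad(P\in B),\]
whose divisor is supported on the zeros of $u$.

Let $q$ be a power of $p$ such that $q\geq2e_P$ and $u(P),\lambda_P\in\FF_q$ for all $P\in B$. For a large integer $m$ put
\[F=u\,w^q\,\epsilon^{q^m},\qquad Q=p^jq^m.\]
Then $dF/F=du/u$. At each point of $S$, the function $F$ has a pole of order prime to $p$. At $P\in B$ we have
\begin{equation}\label{eq:F}
(1-\tau_P)F=\tau_P^Q(1+\delta_P),\qquad v(\delta_P)\geq2e_P.
\end{equation}
In particular $F\colon X\to\Gm$ is finite \'etale. The map $\TT\to\Gm$ given by $\theta\mapsto\theta^Q/(1-\theta)$ is also finite \'etale. Let $Z$ be a connected component of the fibre product
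\[\theta^Q+F\theta-F=0.\]
It is finite \'etale over $X$ and over $\TT$. It remains to check that both maps are tame.

Above $P\in B$, put $\theta=\tau_P+\xi$. By \eqref{eq:F}, the equation becomes
\[\xi^Q+F\xi-\tau_P^Q\delta_P=0.\]
One root lies in $K_P$ and has $v(\xi)\geq2e_P$. The other $Q-1$ roots have $v(\xi)=Qe_P/(Q-1)$ and lie in $K_P^{\mathrm t}$ by Lemma \ref{lem:newton}. In all cases $v(\theta)=e_P$.

Above $P\in S$, put $\theta=1+\xi$. The equation becomes $\xi^Q+F\xi+1=0$. Its roots lie in $K_P^{\mathrm t}$, and their valuations are $-v(F)$ and $v(F)/(Q-1)$.

Thus $Z\to X$ is tame. At each cusp of $Z$, the ramification index of $\theta$ is the ramification index of $Z\to X$ multiplied by $e_P$, $|v(F)|$ or $|v(F)|/(Q-1)$. It is therefore prime to $p$.
\end{proof}

\section{Local potentials}\label{sec:potentials}

From now on $X$ is as in Theorem \ref{thm:main}, $g=g_X$, and $O$ is a fixed cusp of $X$. We choose the functions $x_1,x_2$. We then attach to each point of $\overline X$ a potential which is minimal where we would like $y$ to lie.

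Choose $n_2\in\{2g+1,2g+2\}$ prime to $p$. Since $p\geq3$, there is an integer $a$ with
\[2n_2+2g+2\leq a\leq2n_2+2g+4\]
such that $a$ and $n_1=n_2+a$ are prime to $p$. Let $x_2$ be a function with polar divisor $n_2O$. As $n_1O$ is very ample, there is a function $x_1$ with polar divisor $n_1O$ such that $x_1,x_2$ have no common zero and $dx_1,dx_2$ have no common zero. Put
\[t_1=-\frac{x_1}{x_2},\qquad t_2=-\frac{dx_1}{dx_2},\qquad d_i=\deg t_i,\qquad d=d_1+d_2.\]
Then $d_1=n_1$ and $d_2=n_1+2g-1$, so that
\begin{equation}\label{eq:d}
d\leq18g+19,\qquad d+3\leq3a.
\end{equation}
The function $t_2/t_1$ takes the value $n_1/n_2\neq0,1$ at $O$. Hence $t_1$, $t_2$ and $t_1-t_2$ all have a pole of order $a$ at $O$. In particular, $t_1$ and $t_2$ are separable.

Call $P\in\overline X$ \emph{good} if $t_1(P)$ and $t_2(P)$ are distinct elements of $k^\times$ and both $t_i$ are unramified at $P$. At most $5d+4g$ points are not good, and $17d+4g<400(g+1)$. We may therefore fix disjoint sets $B_1,B_2$ of good cusps of $X$ with $\#B_i=12d_i$. Let $B=B_1\cup B_2$, and let $\Xi$ be the union of $B$ and the set of points which are not good. Finally, put
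\[h=\frac1{12d},\qquad\alpha=\frac{d+2}3,\qquad\beta=d+2.\]

We call the points $\infty,0,t_1,t_2$ of the $y$-line over $K$ the \emph{ends}. We attach to them the functions
\[\sigma_\infty=y,\qquad\sigma_0=\frac1y,\qquad\sigma_1=\frac1{y-t_1},\qquad\sigma_2=\frac1{y-t_2},\]
and we put $L(y)=y(y-t_1)(y-t_2)$. For $P\in\overline X$ and $y\in\overline K_P$ not an end, define
\begin{equation}\label{eq:gamma}
\gamma_P(y)=\kappa+v(L(y))-\sum_\nu f_\nu\min\bigl(v(y-c_\nu),\rho_\nu\bigr).
\end{equation}
The constant $\kappa$ and the triples $(c_\nu,\rho_\nu,f_\nu)$ depend on $P$ as follows. In each case $\sum f_\nu=4$.

\smallskip
\noindent\emph{The points $P\notin B\cup\{O\}$.} Take $\kappa=v^-(t_1)+v^-(t_2)$ and the single triple $(0,0,4)$. With the notation $\delta(y,t)=v(y-t)+v^-(y)+v^-(t)\geq0$, this gives
\begin{equation}\label{eq:standard}
\gamma_P(y)=|v(y)|+\delta(y,t_1)+\delta(y,t_2).
\end{equation}

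\smallskip
\noindent\emph{The points $P\in B_i$.} Take $\kappa=h$, the triple $(c_0,\rho_0,f_0)=(t_i(P),3+3h,1/3)$, and triples $(c_\nu,3,h/3)$ for $1\leq\nu\leq132d$. Here the $c_\nu$ with $\nu\geq1$ are any distinct elements of $k^\times\setminus\{t_1(P),t_2(P)\}$. Let $U_0$ be the disc $v(y-c_0)>1$, and let $U_\nu$ be the disc $v(y-c_\nu)>0$ for $\nu\geq1$. Since $v(t_i-c_0)=1$, these discs contain no end, and
\begin{equation}\label{eq:B}
\begin{aligned}
\gamma_P(y)&=f_\nu\bigl(\rho_\nu-v(y-c_\nu)\bigr)^+&&\text{if }y\in U_\nu,\\
\gamma_P(y)&\geq h+|v(y)|&&\text{if $y$ lies in no }U_\nu.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{The point $O$.} Take $\kappa=1+2a-3\alpha$ and the triples $(0,\beta,1)$ and $(0,-\alpha,3)$. We have $3(a-\alpha)\geq1$ by \eqref{eq:d}, and
\begin{equation}\label{eq:O}
\begin{aligned}
\gamma_O(y)&=1+(v(y)-\beta)^++3(-v(y)-\alpha)^+&&\text{if }v(y)>-a,\\
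\gamma_O(y)&\geq1+3(a-\alpha)+(-v(y)-a)\geq2&&\text{if }v(y)\leq-a.
\end{aligned}
\end{equation}
In particular $|v(y)|\leq\gamma_O(y)-1+\beta$ for all $y$.

\smallskip
Let $\mu_P$ be the minimum of $\gamma_P$. Thus $\mu_O=1$, and $\mu_P=0$ for $P\neq O$. For $i\in\{\infty,0,1,2\}$, the function $\gamma_P+v(\sigma_i)$ is bounded below. This is clear for \eqref{eq:standard}, and every $\gamma_P$ differs from the right-hand side of \eqref{eq:standard} by a bounded function. Near the pole of $\sigma_i$, the function $\gamma_P+v(\sigma_i)$ is constant. We denote this constant by $r_{P,i}$. It is zero for $P\notin\Xi$.

\begin{lemma}\label{lem:robin}
For each $i\in\{\infty,0,1,2\}$ we have $\sum_Pr_{P,i}=0$.
\end{lemma}
\begin{proof}
For $P\notin B\cup\{O\}$, formula \eqref{eq:standard} gives
\[r_{P,\infty}=v^-(t_1)+v^-(t_2),\qquad r_{P,0}=v(t_1)^++v(t_2)^+,\]
\[r_{P,i}=|v(t_i)|+2v^-(t_i)+\delta(t_1,t_2)\qquad(i=1,2).\]
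Summed over these points, $v(t_i)^+$ gives $d_i$, $v^-(t_i)$ gives $d_i-a$, and $v(t_1-t_2)$ gives $a$. For $P\in B_i$ we have $r_{P,i}=h-1/3$, and the other three constants equal $h$. The constants at $O$ are read off from \eqref{eq:gamma}. The three contributions are
\[
\begin{array}{c|c|c|c}
&P\notin B\cup\{O\}&P\in B&P=O\\\hline
i=\infty&d-2a&1&1+2a-3\alpha\\
i=0&d&1&1-\beta\\
i=1,2&4d_i+d-4a&1-4d_i&1+4a-3\alpha
\end{array}
\]
Each row sums to zero because $3\alpha=\beta=d+2$.
\end{proof}

\section{A function with prescribed absolute values}\label{sec:global}

We now realize all the potentials by a single rational function. The argument is a form of Fekete--Szeg\H{o} patching. Lemma \ref{lem:robin} allows us to choose the leading coefficients, and $\mu_O>0$ leaves room for the other coefficients.

Let $V_n\subset K(y)$ be the space of functions with poles of order at most $n$ at the four ends and no other poles. It has a basis consisting of $1$ and the $\sigma_i^j$ with $1\leq j\leq n$. Put $V_{n,P}=V_n\otimes_KK_P$. For $G\in V_{n,P}$, let $\lc_{n,i}(G)$ be the coefficient of $\sigma_i^n$, and put
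\[w_{P,n}(G)=\inf_y\bigl(v(G(y))+n\gamma_P(y)\bigr).\]
For $G\in V_{j,P}$ and $j\leq n$ we have
\begin{equation}\label{eq:gain}
w_{P,n}(G)\geq w_{P,j}(G)+(n-j)\mu_P.
\end{equation}
We say that $G\in V_{n,P}$ is \emph{adapted at $P$} if
\[v(G(y))\geq-n\gamma_P(y)\quad\text{for all $y$, with equality whenever }\gamma_P(y)>\mu_P.\]
In that case $v(\lc_{n,i}(G))=-nr_{P,i}$, and each power $G^s\in V_{sn,P}$ is adapted. So is $G+E$, for any $E\in V_{n,P}$ with $w_{P,n}(E)>0$.

\begin{prop}\label{prop:G}
There are $n\geq1$ and $G\in V_n$ such that $G$ is adapted at every $P\in\overline X$.
\end{prop}
\begin{proof}
Let $P\notin\Xi$. The four ends have distinct reductions at $P$, so at most one of the $\sigma_i(y)$ has negative valuation, and $\gamma_P=\sum_iv^-(\sigma_i)$. Hence $G$ is adapted at $P$ as soon as its coefficients lie in $\OO_P$ and its four leading coefficients are units.

Choose $n_0\geq1$ so divisible that all exponents below are integers. For $P\in\Xi$ put
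\[G_P=\pi^{-n_0\kappa}L^{-n_0}\prod_\nu\Bigl((y-c_\nu)^{n_0f_\nu}-\vartheta\,\pi^{n_0f_\nu\rho_\nu}\Bigr)\in V_{n_0,P},\]
where $\vartheta\in k^\times$ differs from the finite values among $t_1(P)^{4n_0}$ and $t_2(P)^{4n_0}$. By \eqref{eq:gamma}, we have $v(G_P)\geq-n_0\gamma_P$, with equality outside the circles $v(y-c_\nu)=\rho_\nu$. If $P\in B\cup\{O\}$, then $\gamma_P=\mu_P$ on these circles. Otherwise, a point of the unit circle with $\gamma_P>0$ reduces to some $t_i(P)$, and equality holds there by the choice of $\vartheta$. So $G_P$ is adapted at $P$.

By Lemma \ref{lem:robin}, and since $\mathrm{Pic}^0(\overline X)(k)$ is torsion, we may also assume that there are $\lambda_i\in K^\times$ with $v_P(\lambda_i)=-n_0r_{P,i}$ for all $P$.

We claim that there is an integer $C\geq0$ with the following property.
\begin{itemize}
\item[$(*)$] For all $P\in\Xi$, $j\geq1$, $i\in\{\infty,0,1,2\}$ and $z\in K_P$, there is $E\in V_{j,P}$ with $\lc_{j,i}(E)=z$, with its other three leading coefficients zero, and with $w_{P,j}(E)\geq v(z)+jr_{P,i}-C$.
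\end{itemize}
Indeed, write $j=sn_0+j'$ with $1\leq j'\leq n_0$, and take
\[E=z\,\sigma_i^{j'}\bigl(G_P/\lc_{n_0,i}(G_P)\bigr)^s.\]
Then $w_{P,j}(E)\geq v(z)+sn_0r_{P,i}+j'w_{P,1}(\sigma_i)$. This gives $(*)$, because $j'$ is bounded.

The groups $(\OO_P/\pi^{C+1})^\times$ are torsion. Choose $s\geq1$ such that
\[\bigl(\lambda_i/\lc_{n_0,i}(G_P)\bigr)^s\equiv1\pmod{\pi^{C+1}}\]
for all $P\in\Xi$ and all $i$, and put $l=sn_0$. By $(*)$, we can add to $G_P^s$ an element with $w_{P,l}\geq1$ to obtain an adapted $G'_P\in V_{l,P}$ with leading coefficients $\lambda_i^s$. The global function $G_0=\sum_i\lambda_i^s\sigma_i^l$ has the same leading coefficients. Let $q$ be a power of $p$ with $q\geq(C+2)\#\Xi+2g$, and put $n=ql$. In characteristic $p$,
\[(G'_P)^q-G_0^q=(G'_P-G_0)^q\in V_{n-q,P}.\]

We remove this difference one order at a time. Suppose that for each $P\in\Xi$ we have a remainder $\Delta_P\in V_{j,P}$, where $1\leq j\leq n-q$. Put
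\[m_{P,i}=\bigl\lceil C+1-jr_{P,i}-(n-j)\mu_P\bigr\rceil.\]
By Lemma \ref{lem:robin},
\[\sum_{P\in\Xi}m_{P,i}\leq(C+2)\#\Xi-q\leq-2g.\]
Thus $H^1(\overline X,\OO(-\sum m_{P,i}P))=0$. So there is $z_i\in K$, regular outside $\Xi$, with
\[v_P\bigl(\lc_{j,i}(\Delta_P)-z_i\bigr)\geq m_{P,i}\qquad(P\in\Xi).\]
By $(*)$ and \eqref{eq:gain}, we can write
\[\Delta_P=\sum_iz_i\sigma_i^j+E_P+\Delta'_P,\qquad w_{P,n}(E_P)\geq1,\qquad\Delta'_P\in V_{j-1,P}.\]
The final remainders lie in $V_{0,P}=K_P$. They are approximated by one global function in the same way, using $w_{P,n}(z)=v(z)+n\mu_P$.

Let $G$ be the sum of $G_0^q$ and all the global terms produced in this process. For $P\in\Xi$ we have $w_{P,n}(G-(G'_P)^q)\geq1$, so $G$ is adapted at $P$. Outside $\Xi$, its coefficients are regular and its leading coefficients $\lambda_i^{sq}$ are units. So $G$ is adapted there as well.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

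Fix $n$ and $G$ as in Proposition \ref{prop:G}. After replacing $G$ by a power, we may assume that $m=nh/4$ is an integer and that $m\geq2g+1$. Thus $n=48dm$. Put
\[r_0=p\,(n+m+m\,\#B).\]
All these data depend only on $X$ and on choices already made.

\begin{prop}\label{prop:cover}
Let $A\subset\overline X\setminus\Xi$ be any set of $r_0$ points, and let $X_A=\overline X\setminus(A\cup B\cup\{O\})$. There are a tame cover $Z\to X_A$ and a $p$-th power $y\in k(Z)$ with the following properties. At a point of $\overline Z$ above $P\in\overline X$, with the valuation extending $v_P$:
\begin{enumerate}
\item if $P\in X_A$, then $\gamma_P(y)=0$;
\item if $P\in A\cup B$, then $v(y-c)>2$ for some $c\in k$;
\item if $P=O$, then $v(y)>-a$.
\end{enumerate}
\end{prop}
\begin{proof}
The divisor $A-pmB-p(n+m)O$ has degree zero. By Lemma \ref{lem:principal}, there are a power $q\geq p^2$ of $p$, a connected finite \'etale cover $\overline X'\to\overline X$, and a function $\epsilon$ on $\overline X'$ whose divisor is the pullback of
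\[\frac qp\,A-qm\,B-q(n+m)\,O.\]
By Riemann--Roch, there is a function $b$ on $\overline X'$ with polar divisor the pullback of $(n+m)O$ and with any prescribed non-zero leading coefficients. Choose them so that
\begin{equation}\label{eq:cancel}
v(\epsilon+b^q)\geq v(\epsilon)+1\qquad\text{at every point above }O.
\end{equation}
The completion of $k(\overline X')$ at a point above $P$ is $K_P$. We denote such a point by $P$ as well.

For $P$ above $A$, the reduction $\overline G\in k(y)$ has poles at the four reduced ends. Hence $\overline G(y)^q+y+b(P)^q$ has finitely many zeros, all in $k^\times$. Choose $N\geq1$ prime to $p$ such that $c^N=1$ for all these zeros $c$, and for all the centres $c=c_\nu$ at the points of $B$. Then choose a power $Q>N(\beta+1)$ of $p$. Put
\[H(\eta)=\epsilon(\eta^N-1)-b^q-\eta^Q,\qquad\Psi(\eta)=G(\eta^Q)^q-H(\eta).\]
The rational function $\Psi$ has poles at $0$ and $\infty$, and $\partial\Psi/\partial\eta=-N\epsilon\eta^{N-1}$. So it has a zero $\eta\neq0$, which is separable over $k(\overline X')$. Let $Z$ be the normalization of $X_A$ in $k(\overline X')(\eta)$, and put $y=\eta^Q$.

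Let $\eta\in\overline K_P$ now denote any zero of $\Psi$, and put $y=\eta^Q$. We must show that $y$ satisfies (1)--(3), that $\eta\in K_P^{\mathrm t}$, and that $\eta\in K_P$ if $P\in X_A$. Since $N<Q$, we have $v(H(\eta))\geq-v^-(\epsilon)-|v(y)|$. As $G$ is adapted, it follows that
\begin{equation}\label{eq:bound}
\gamma_P(y)=\mu_P\qquad\text{or}\qquad qn\,\gamma_P(y)\leq v^-(\epsilon)+|v(y)|.
\end{equation}

\smallskip
\noindent\emph{The points of $X_A$.} Here $v(\epsilon)=0$ and $|v(y)|\leq\gamma_P(y)$, so \eqref{eq:bound} gives $\gamma_P(y)=0$. The potential then vanishes on the whole residue disc of $y$, and $v(G)\geq0$ on that disc. Thus, on the residue disc of $\eta$, the function $\Psi$ is a power series over $\OO_P$ whose derivative is a unit. Hensel's lemma gives $\eta\in K_P$.

\smallskip
\noindent\emph{The points of $A$.} Again $\gamma_P(y)=0$. As $\epsilon$ vanishes at $P$, the reduction $c$ of $y$ is a zero of $\overline G(y)^q+y+b(P)^q$. So $c^N=1$. Write $\eta=c^{1/Q}(1+\xi)$ with $v(\xi)>0$, and expand $G(c(1+z))=\sum_{j\geq0}g_jz^j$ with $g_j\in\OO_P$. Then
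\[\Psi=(g_0+b+c^{1/q})^q-\epsilon\bigl((1+\xi)^N-1\bigr)+c\,\xi^Q+\sum_{j\geq1}g_j^q\,\xi^{jqQ}.\]
The constant term is the $q$-th power of a non-unit of $\OO_P$, so its valuation is at least $q$. For $1\leq j<Q$, the coefficient of $\xi^j$ has valuation at least $q/p$, with equality for $j=1$. The coefficient of $\xi^Q$ is a unit. Hence there are $Q$ zeros with $v(\xi)>0$. One of them lies in $K_P$ and has $v(\xi)\geq q-q/p$. The others have $v(\xi)=q/(p(Q-1))$, and the dominant indices on that circle are $1$ and $Q$. They lie in $K_P^{\mathrm t}$ by Lemma \ref{lem:newton}(1). In all cases
\[v(y-c)=Qv(\xi)>q/p>2.\]

\smallskip
\noindent\emph{The points of $B$.} Here $v^-(\epsilon)=qnh/4$. By \eqref{eq:B} and \eqref{eq:bound}, the point $y$ lies in some $U_\nu$ and $\gamma_P(y)\leq h/4$. As $f_\nu\geq h/3$ and $\rho_\nu\geq3$, this gives $v(y-c_\nu)>2$. Write $\eta=c_\nu^{1/Q}(1+\xi)$, so that $v(y-c_\nu)=Qv(\xi)$ and
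\[H=\epsilon\bigl((1+\xi)^N-1\bigr)-b^q-c_\nu(1+\xi^Q).\]
We have $\rho_\nu/Q<1\leq-v(\epsilon)$. So on every circle with $0<v(\xi)\leq\rho_\nu/Q$, the linear term $N\epsilon\xi$ has negative valuation and is the only dominant term of $H$.

If our zero has $v(\xi)<\rho_\nu/Q$, then $\gamma_P$ is a positive constant on its circle. Hence $G(\eta^Q)$ has no zero or pole on that circle, and Lemma \ref{lem:newton}(2) applies. On the disc $v(\xi)\geq\rho_\nu/Q$ we have $v(G)\geq0$. So $\Psi$ has no pole in this disc, and its only dominant index on the boundary circle is $1$. The disc therefore contains exactly one zero of $\Psi$. This zero is simple, so it lies in $K_P$.

\smallskip
\noindent\emph{The point $O$.} Here $v^-(\epsilon)=q(n+m)$ and $|v(y)|\leq\gamma_O(y)-1+\beta$. From \eqref{eq:bound} we get
\[(qn-1)(\gamma_O(y)-1)\leq qm+\beta<qn-1.\]
So $\gamma_O(y)<2$. By \eqref{eq:O}, this implies $v(y)>-a$ and $|v(y)|<\beta+1$. The choice of $Q$ now gives $|v(\eta^N)|<1$. By \eqref{eq:cancel}, the only dominant term of
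\[H=\epsilon\eta^N-(\epsilon+b^q)-\eta^Q\]
on the circle through $\eta$ is $\epsilon\eta^N$. In particular $v(H(\eta))<-qn$, and so $\gamma_O(y)>1$. By \eqref{eq:O}, the potential is constant on this circle. Hence $G(\eta^Q)$ has no zero or pole on it. As $p\nmid N$, Lemma \ref{lem:newton}(2) gives $\eta\in K_O^{\mathrm t}$.
\end{proof}

It remains to read off the required unit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $e_0=2g+\#\Xi+r_0$, and let $Y\subset X$ be a non-empty open subset with $|e(Y)|\geq e_0$. Then $Y$ has at least $r_0$ cusps outside $\Xi$. Let $A$ consist of $r_0$ of them, so that $Y\subset X_A$. Take $Z$ and $y$ from Proposition \ref{prop:cover}, and put
\[u=x_1+yx_2=(y-t_1)\,x_2.\]
As $y$ is a $p$-th power, we have $du=(y-t_2)\,dx_2$.

Above $P\in X_A$, the equality $\gamma_P(y)=0$ gives $v(y)=0$ and $v(y-t_i)=-v^-(t_i)$. By the choice of $x_1$, we have $v^-(t_1)=v(x_2)$ and $v^-(t_2)=v(dx_2)$. Since $Z\to X_A$ is \'etale, $u$ is a unit on $Z$ and $du$ vanishes nowhere on $Z$.

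Above $O$ we have $v(y)>-a$. Hence $v(u)=-n_1$, which is prime to $p$.

Above $P\in A\cup B$, let $c$ be as in Proposition \ref{prop:cover}(2) and put $u_c=x_1+cx_2\in K$. As $P$ is good, the form $du_c=(c-t_2)\,dx_2$ vanishes to order at most one at $P$. So $v(u_c-u_c(P))\in\{1,2\}$. Since $v(u-u_c)>2$, we also have
\[v(u-u_c(P))\in\{1,2\}.\]
The cover $Z\to X_A$ is tame and $p$ is odd, so $u$ is a tame function.

Let $Z_Y\subset Z$ be the preimage of $Y$. It is a tame cover of $Y$, and so it is hyperbolic. Proposition \ref{prop:criterion} applies to $Z_Y$ and $u$. Therefore $Z_Y$, and with it $Y$, is tamely isogenous to $\TT$.
\end{proof}

\begin{remark}
The number $e_0$ depends on $X$ through the integers $n_0$ and $s$ in the proof of Proposition \ref{prop:G}. These are governed by the orders of certain torsion points of generalized Jacobians of $\overline X$, which we cannot bound in terms of $g$. The points of $A$ are chosen only after $n$ has been fixed. They affect the cover $Z$ but not $e_0$, and this is why their position is irrelevant.
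\end{remark}

\end{document}
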